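\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{tikz-cd}

\newcommand{\m}[1]{\underline{#1}}
\newcommand{\mA}{\m{A}}
\newcommand{\mL}{\m{L}}
\newcommand{\mM}{\m{M}}
\newcommand{\mR}{\m{R}}
\newcommand{\mpi}{\m{\pi}}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A_{\mathbb N}}
\newcommand{\cE}{\mathcal E}
\newcommand{\EM}{\mathcal H}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Linearization and Witt vectors for Green functors]{Linearization and
Witt vectors for Green functors: a short proof}
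\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mackey functors, Green functors, norms, Witt vectors, topological
Hochschild homology}

\begin{abstract}
Blumberg, Gerhardt, Hill, and Lawson constructed a linearization map from
relative topological Hochschild homology to the twisted Hochschild homology
of a Green functor, and proved that it is an isomorphism in degree zero. We
deduce their theorem from one short lemma about sifted colimits. The lemma
replaces both the K\"unneth spectral sequence and the Ullman--Hoyer
comparison of algebraic and topological norms. The proof uses no spectral
sequences, Tambara functors, or commutativity.
\end{abstract}

\maketitle

\section{Introduction}

Hesselholt and Madsen found the Witt vectors of a commutative ring in the
zeroth equivariant homotopy groups of its topological Hochschild
homology~\cite{HM}. The description of $\THH$ as a norm to the circle group
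later produced a relative theory $\THH_H$, whose input is a ring $H$-spectrum
for a finite subgroup $H\subset S^1$~\cite{normTHH}. Blumberg, Gerhardt, Hill,
and Lawson~\cite{BGHL} identified the algebra that goes with it. For finite
$H\subset G\subset S^1$ and an $H$-Green functor $\mR$, they form the
Hochschild complex of the norm $N_H^G\mR$, twisted by the generator of $G$.
Its homology is written $\m{\HH}_H^G(\mR)_*$, and the Witt vectors
$\m{\mathbb W}_G(\mR)$ are the part in degree zero.

Their main result~\cite[Theorems 5.1 and 5.2]{BGHL} compares the two theories.
In Section~\ref{sec:THH} we prove it in the following form.

\begin{theorem}\label{thm:main}
Let $H\subset G\subset S^1$ be finite, and let $R$ be a $(-1)$-connected ring
orthogonal $H$-spectrum, commutative or not. There are maps of $G$-Mackey
functors
\[
\lambda_k\colon \mpi_k^G\THH_H(R)\longrightarrow \m{\HH}_H^G(\mpi_0^HR)_k,
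\]
natural in $R$, which for $H=e$ are the classical linearization maps at the
orbit $G/e$. The map $\lambda_1$ is onto, and $\lambda_0$ is an isomorphism
\[
\mpi_0^G\THH_H(R)\cong\m{\mathbb W}_G(\mpi_0^HR).
\]
\end{theorem}

The statements in~\cite{BGHL} assume that $R$ is commutative and do not
mention the surjectivity; both extensions come for free. The arguments there
are brief because they rest on three inputs: the K\"unneth spectral sequence
of Lewis and Mandell~\cite{LewisMandell}, the spectral sequence of a
simplicial spectrum, and an isomorphism of Green functors
\begin{equation}\label{eq:norm}
\mpi_0^G(N_H^GR)\cong N_H^G(\mpi_0^HR).
\end{equation}
The last is where topology turns into algebra, and it is the hard step. It is
due to Ullman and Hoyer. Ullman locates the algebraic norm inside a free
Tambara functor~\cite{UllmanNorm} and reaches topology through his comparison
of Tambara functors with commutative ring spectra~\cite{UllmanTambara}.
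Building on this, Hoyer identifies the norm with a Kan extension~\cite{Hoyer}.

We assume none of these three inputs. Instead, Lemma~\ref{lem:key} shows that
any functor $P$ from $(-1)$-connected equivariant spectra to an ordinary
category which preserves sifted colimits is given by the formula
\[
P(X)\cong\colim_{T,\ x\in\mpi_0X(T)}P(\Sigma^\infty T_+),
\]
where $T$ runs over finite equivariant sets and spans. When $P$ is $\mpi_0$ of
the norm, the right side is the definition of the algebraic norm. When $P$ is
$\mpi_0$ of the smash product, one variable at a time, it is the definition of
the box product. The theorem follows by subdividing the cyclic bar
construction and truncating it levelwise.

The ingredients have precedents. Recovering a nonadditive functor from its
values on free objects goes back to Dold and Puppe~\cite{DoldPuppe}; see
also~\cite[\S5.5.8]{HTT}. It is remarked in~\cite[\S3.1]{BGHL} that sifted
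colimits could be used in this way to compute norms. Cnossen, Haugseng, Lenz,
and Linskens use them in a homotopy-coherent comparison of norms~\cite{CHLL},
which is stronger than~\eqref{eq:norm} and needs much more machinery. For
$H=e$, Dotto, Krause, Nikolaus, and Patchkoria~\cite{DKNP} and
Read~\cite{Read} compute $\mpi_0$ of the norm by constructing Witt vectors
with coefficients. The subdivision argument is that of~\cite[\S1]{BHM}
and~\cite[Theorem 4.4]{normTHH}. Linearizing by way of Eilenberg--Mac~Lane
spectra is classical, and appears equivariantly in~\cite[\S5]{AGHKK}. Our
contribution is to show that the formula above, with a proof of a few lines,
is all that is needed to connect them.

\section{Algebraic constructions in Mackey functors}\label{sec:algebra}

We first recall the algebraic side of the theorem. Fix finite groups
$H\subset G$.

\subsection{Box products and norms}

Let $\cA^G$ be the category of finite $G$-sets and isomorphism classes of
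spans, in which disjoint union is both product and coproduct. A Mackey functor
is a contravariant functor $\mM$ from $\cA^G$ to sets which takes disjoint
unions to products, and for which the resulting monoids $\mM(T)$ are groups.
Addition is induced by a span, so natural transformations are automatically
additive. Let $\mA_T$ be the group completion of the functor represented by
$T$, so that $\Hom(\mA_T,\mM)=\mM(T)$.

For a finite $H$-set $T$, let $FT$ be the $G$-set of $H$-maps $G\to T$. Since
$F$ preserves pullbacks, it defines a functor $\cA^H\to\cA^G$. It also
preserves Cartesian products.

\begin{definition}\label{def:boxnorm}
The \emph{box product} of $G$-Mackey functors $\mM$ and $\mM'$ is the
universal $G$-Mackey functor with functions
\[
\boxtimes\colon\mM(S)\times\mM'(T)\to(\mM\Box\mM')(S\times T)
\]
natural in spans. The \emph{norm} $N\mM=N_H^G\mM$ of an $H$-Mackey functor is
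the universal $G$-Mackey functor with functions
$n\colon\mM(T)\to(N\mM)(FT)$ natural in spans.
\end{definition}

Let $\cE(\mM)$ be the category of elements of $\mM$. Its objects are pairs
$(T,x)$ with $x\in\mM(T)$, and a morphism $(S,y)\to(T,x)$ is a span
$s\colon S\to T$ with $s^*x=y$.

\begin{proposition}\label{prop:colim}
The category $\cE(\mM)$ has finite coproducts, and in Mackey functors
\[
\mM\cong\colim_{\cE(\mM)}\mA_T,\qquad
\mM\Box\mM'\cong\colim_{\cE(\mM)\times\cE(\mM')}\mA_{S\times T},\qquad
N\mM\cong\colim_{\cE(\mM)}\mA_{FT}.
\]
\end{proposition}

\begin{proof}
The object $(\emptyset,0)$ is initial, and $(S\amalg T,(y,x))$ is the
coproduct of $(S,y)$ and $(T,x)$. By the Yoneda lemma, cocones from the three
diagrams to $\mL$ are natural families of functions $\mM(T)\to\mL(T)$,
$\mM(S)\times\mM'(T)\to\mL(S\times T)$, and $\mM(T)\to\mL(FT)$, respectively.
\end{proof}

\begin{remark}
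These are the algebraic constructions of~\cite{BGHL}. A natural pairing is
biadditive, so $\Box$ is Day convolution. The norm is described there as the
set-valued left Kan extension of $\mM$ along $F$, which has the universal
property of Definition~\ref{def:boxnorm} because it is a Mackey
functor~\cite[2.3.6]{Hoyer}. For completeness, here is why it is one. It is a
colimit of representable functors over $\cE(\mM)$, and colimits of sets over a
category with finite coproducts commute with finite products. Its elements
have the form $s^*n(x)$, so it remains to find a negative for $n(x)$. Addition
is induced by a span with apex $T\amalg T$, and splitting the first copy of
$FT$ off $F(T\amalg T)$ gives $n(x+y)=n(x)+z$ for some $z$. Take $y=-x$, and
note that $n(0)=0$ because $F\emptyset=\emptyset$.
\end{remark}

A Green functor $\mR$ is a monoid for $\Box$. We write $xy\in\mR(S\times T)$
for the image of $x\boxtimes y$. The norm of a Green functor is a Green
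functor, with unit $n(1)$ and with product given on generators by
$n(x)n(y)=n(xy)$.

\subsection{The twisted Hochschild complex}

One construction serves for both Green functors and ring spectra.

\begin{definition}
Let $\alpha$ be an automorphism of a monoid $A$ in a symmetric monoidal
category. Put $B_q(A,\alpha)=A^{\otimes(q+1)}$, with the operator written in
element notation as
\[
t(a_0,\dots,a_q)=(\alpha a_q,a_0,\dots,a_{q-1}).
\]
This is a simplicial object: $d_i$ multiplies $a_i$ and $a_{i+1}$ for $i<q$,
the last face is $d_q=d_0t$, and the degeneracies insert units.
\end{definition}

Suppose that $G\subset S^1$, and let $g=e^{2\pi i/|G|}$. Multiplication by $g$
is an automorphism $g_T$ of each finite $G$-set, and the maps $g_T^*$ form an
automorphism $g$ of any $G$-Green functor, the Weyl action. For an $H$-Green
functor $\mR$, the definition in~\cite{BGHL} reads
\[
\m{\HH}_H^G(\mR)_k=H_k\big(B_\bullet(N\mR,g)\big).
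\]

\section{The zeroth homotopy of smash products and norms}\label{sec:pi0}

In this section $H\subset G$ are any finite groups. We work in the
$\infty$-categories of genuine equivariant spectra, so smash products, norms,
and colimits are derived. \emph{Connective} means $(-1)$-connected.

\subsection{Background}

A nonempty category is \emph{sifted} if its diagonal is homotopy
cofinal~\cite[\S5.5.8]{HTT}. Examples are $\Delta^{\mathrm{op}}$, filtered
categories, and categories with finite coproducts, where the diagonal is a
right adjoint. Write $\bS[T]=\Sigma^\infty T_+$. We use three foundational
facts.

\begin{enumerate}
\item[(A)] The based map $\epsilon_T\colon(T\times T)_+\to S^0$ supported on
the diagonal makes $\bS[T]$ self-dual. Sending a span
$S\xleftarrow{p}U\xrightarrow{f}T$ to $f\circ p^\vee$, where the transfer
$p^\vee$ is the dual of $p$, is a functor to the homotopy category. This makes
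$\mpi_kX(T)=[\Sigma^k\bS[T],X]$ a Mackey functor and induces
$\mA_T\cong\mpi_0\bS[T]$ \cite[III.2, V.9]{LMS}.

\item[(B)] (Postnikov truncation.) The $\bS[T]$ generate the connective
spectra under colimits. On connective spectra, $\mpi_0$ is left adjoint to the
Eilenberg--Mac~Lane functor $\EM$, which is fully faithful. The fiber of the
unit $X\to\EM\mpi_0X$ is $0$-connected.

\item[(C)] The norm $N=N_H^G$ is symmetric monoidal, and $\Sigma^\infty$
intertwines it monoidally with the indexed smash power of based
spaces~\cite[Appendices A and B]{HHR}. Like any smash power, it preserves
sifted colimits~\cite[\S9]{BH}.
\end{enumerate}

\begin{lemma}\label{lem:spans}
The isomorphisms $\bS[S]\wedge\bS[T]\cong\bS[S\times T]$ and
$N\bS[T]\cong\bS[FT]$ in the homotopy category are natural in spans. Smash
products and norms of connective spectra are connective.
\end{lemma}

\begin{proof}
Naturality in maps of finite sets is clear. The transfer of $p\colon U\to S$
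is characterized by $\epsilon_U(p^\vee\wedge1)=\epsilon_S(1\wedge p)$. We have
$N\epsilon_T=\epsilon_{FT}$, since two elements of $FT$ are equal exactly when
all their coordinates are. Applying $N$ to the equation therefore gives
$N(p^\vee)=(Fp)^\vee$. For smash products, use
$\epsilon_S\wedge\epsilon_T=\epsilon_{S\times T}$ in the same way.

The $\bS[T]$ are closed under finite wedges, so they generate the connective
spectra under sifted colimits alone. Both operations preserve these generators
and these colimits, which gives the last claim.
\end{proof}

\subsection{Functors that preserve sifted colimits}

We come to the main step. A functor from spectra to an ordinary category
factors through the homotopy category, so it can be applied to spans and to
classes $x\colon\bS[T]\to X$.

\begin{lemma}\label{lem:key}
Let $P$ be a functor from connective $G$-spectra to a cocomplete ordinary
category, and suppose that $P$ preserves sifted colimits. Then for every
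connective $X$, the maps $P(x)$ induce an isomorphism
\[
\colim_{(T,x)\in\cE(\mpi_0X)}P(\bS[T])\xrightarrow{\ \cong\ }P(X).
\]
\end{lemma}

\begin{proof}
We first show that $P$ inverts $X\to\EM\mpi_0X$. The cofiber of a map
$f\colon Z\to X$ of connective spectra is the realization of the bar
construction $[q]\mapsto X\vee Z^{\vee q}$. Hence $(1,f)$ and $(1,0)$ give a
coequalizer
\begin{equation}\label{eq:coeq}
P(X\vee Z)\rightrightarrows P(X)\longrightarrow P(Cf),
\end{equation}
and in particular $P(X)\to P(Cf)$ is an epimorphism. Now let $f$ be the fiber
of $X\to\EM\mpi_0X$. Then $\Sigma^{-1}Z$ is connective, and $X\vee Z$ is the
cofiber of the zero map $\Sigma^{-1}Z\to X$. So $P(X)\to P(X\vee Z)$ is an
epimorphism. It is also a common section of the parallel arrows
in~\eqref{eq:coeq}. These arrows are therefore equal, and
$P(X)\cong P(\EM\mpi_0X)$. It follows that $P$ inverts every map which is an
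isomorphism on $\mpi_0$.

Let $Y$ be the colimit of the spectra $\EM\mA_T$ over $\cE(\mpi_0X)$. By
Proposition~\ref{prop:colim} and (B), this colimit is sifted and
$Y\to\EM\mpi_0X$ is an isomorphism on $\mpi_0$. Naturality of truncation gives
a commutative diagram
\[
\begin{tikzcd}
\colim P(\bS[T])\ar[rr]\ar[d] && P(X)\ar[d]\\
\colim P(\EM\mA_T)\ar[r] & P(Y)\ar[r] & P(\EM\mpi_0X).
\end{tikzcd}
\]
We have shown that the vertical and bottom arrows are isomorphisms, so the top
arrow is one too.
\end{proof}

\begin{proposition}\label{prop:compare}
For connective $G$-spectra $X,Y$ and a connective $H$-spectrum $R$, there are
natural isomorphisms
\begin{align*}
\mpi_0X\Box\mpi_0Y&\cong\mpi_0(X\wedge Y), & x\boxtimes y&\mapsto x\wedge y,\\
N\mpi_0R&\cong\mpi_0NR, & n(x)&\mapsto N(x).
\end{align*}
The first makes $\mpi_0$ strong symmetric monoidal on connective spectra. The
second is an isomorphism of Green functors if $R$ is a monoid in the homotopy
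category.
\end{proposition}

\begin{proof}
By (B), (C), and Lemma~\ref{lem:spans}, the functor $\mpi_0N$ preserves sifted
colimits of connective $H$-spectra. Lemma~\ref{lem:key},
Lemma~\ref{lem:spans}, and Proposition~\ref{prop:colim} give, in turn,
\[
\mpi_0NR\cong\colim_{\cE(\mpi_0R)}\mpi_0N\bS[T]
\cong\colim_{\cE(\mpi_0R)}\mA_{FT}\cong N\mpi_0R.
\]
The same steps, applied to each variable of $\mpi_0(X\wedge Y)$, give
\[
\mpi_0(X\wedge Y)\cong\colim_{\cE(\mpi_0X)\times\cE(\mpi_0Y)}\mA_{S\times T}
\cong\mpi_0X\Box\mpi_0Y.
\]
The remaining claims can be checked on generators. There they say that the
smash product of maps is associative, unital, and symmetric, and that $N(1)=1$
and $N(xy)=N(x)N(y)$. These last equations hold because $N$ is monoidal.
\end{proof}

\begin{remark}
Taking $R=\EM\mM$ recovers Hoyer's theorem $N\mM\cong\mpi_0N\EM\mM$
\cite[2.3.7]{Hoyer}, for both Mackey and Green functors. So
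Theorem~\ref{thm:main} holds with either of the two definitions of the norm
offered in~\cite[\S3.1]{BGHL}.
\end{remark}

\section{Linearization of topological Hochschild homology}\label{sec:THH}

Now let $H\subset G\subset S^1$ be finite. Put $m=[G:H]$ and
$h=g^m=e^{2\pi i/|H|}$.

\subsection{Restriction to a finite subgroup}

Point-set change of universe identifies orthogonal $G$-spectra with orthogonal
spectra carrying a $G$-action~\cite[V.1]{MM}. In these terms $NR$ is
$R^{\wedge m}$ with
\begin{equation}\label{eq:action}
g(r_0,\dots,r_{m-1})=(hr_{m-1},r_0,\dots,r_{m-2}),
\end{equation}
and $\THH_H(R)$ is by definition $|B_\bullet(R,h)|$. Its circle action comes
from the operators $t$ and extends the action of $H$~\cite[\S8]{normTHH}. As
usual, $\THH_H$ is derived by taking $R$ cofibrant as an associative or a
commutative ring. The point-set norms, smash powers, and realizations below
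then model the derived ones; see~\cite[Appendix B]{HHR}
and~\cite[\S\S2, 4, 8]{normTHH}.

\begin{lemma}\label{lem:sd}
There is a natural isomorphism $i_G^*\THH_H(R)\cong|B_\bullet(NR,g)|$.
\end{lemma}

\begin{proof}
The edgewise subdivision $\sd_mB_\bullet(R,h)$ has the same realization as
$B_\bullet(R,h)$, and $g$ acts on it simplicially, by $t^{q+1}$ in degree
$q$~\cite[\S1]{BHM}. Its $q$-simplices are $R^{\wedge m(q+1)}$. Write the
factors, in order, in $m$ rows of length $q+1$. Then $t^{q+1}$ applies $h$ to
the last row and moves it to the top. It thus acts on each column
by~\eqref{eq:action}, so the columns $c_0,\dots,c_q$ are copies of $NR$.
Degeneracies insert a column of units, and for $i<q$ the face $d_i$ multiplies
$c_i$ and $c_{i+1}$. The face $d_q$ multiplies the end of each row into the
start of the next, applying $h$ when it wraps from the last row to the first.
Its initial column is therefore $(gc_q)c_0$. Hence
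$\sd_mB_\bullet(R,h)\cong B_\bullet(NR,g)$.
\end{proof}

\subsection{The linearization map}

It remains to truncate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B_\bullet=B_\bullet(NR,g)$, a simplicial connective $G$-spectrum.
Multiplication by $g$ is a natural automorphism of all $G$-spectra, so
$g\circ x=x\circ\bS[g_T]$ for every class $x\colon\bS[T]\to NR$. That is, $g$
induces the Weyl action on $\mpi_0NR$. Proposition~\ref{prop:compare} now
gives an isomorphism of simplicial Mackey functors
\[
\mpi_0B_\bullet\cong B_\bullet(N\mpi_0R,g).
\]

For any simplicial Mackey functor we have
$\mpi_k|\EM\mM_\bullet|\cong H_k(\mM_\bullet)$. Indeed, the spectrum of
equivariant maps out of $\bS[T]$ commutes with realization, which reduces this
to the Dold--Kan correspondence for the simplicial abelian group
$\mM_\bullet(T)$. Using Lemma~\ref{lem:sd}, define $\lambda_k$ to be the map
induced by levelwise truncation:
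\[
\mpi_k^G\THH_H(R)\cong\mpi_k|B_\bullet|\longrightarrow
\mpi_k|\EM\mpi_0B_\bullet|\cong\m{\HH}_H^G(\mpi_0^HR)_k.
\]
Each step is natural in $R$. The fiber of $B_\bullet\to\EM\mpi_0B_\bullet$ is
levelwise $0$-connected, and realization is exact and preserves connectivity.
So $\lambda_0$ is an isomorphism and $\lambda_1$ is onto.

Finally, let $H=e$. The classical linearization is the realization of the
truncation $R^{\wedge(\bullet+1)}\to\EM\big((\pi_0R)^{\otimes(\bullet+1)}\big)$.
Forgetting the $G$-action turns $B_\bullet\to\EM\mpi_0B_\bullet$ into the
$m$-fold subdivision of this map, which has the same realization. Thus
$\lambda_k(G/e)$ is the classical map.
\end{proof}

\begin{remark}
The map $\lambda_k$ is the edge homomorphism used in~\cite{BGHL}. To see this,
apply naturality of the edge homomorphism to
$B_\bullet\to\EM\mpi_0B_\bullet$; for the target, it is the Dold--Kan
isomorphism.
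\end{remark}

\end{document}
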